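\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ran}{\mathcal{R}(d)}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\forms}{\Lambda^1T^{\ast}M}

\begin{document}

\title{\bf Hardy spaces under quadratic curvature decay:\\ a proof by a weighted energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold with quadratic decay of the Ricci curvature and volume growth of order $\nu>2$. Under volume comparison and connectedness assumptions, Devyver and Russ identified the Hardy space of exact $1$-forms with the $L^p$ closure of $\Ran\cap L^p$ for $\frac{\nu}{\nu-1}<p<\nu$. We give a short proof of their theorem. It rests on one weighted energy estimate for the Hodge Laplacian plus a large inverse square potential. Carron's bound for the Riesz transform when $2<p<\nu$, on which the original proof depends, is proved along the way.
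\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In $\R^n$, the Hardy space $H^p$ is just $L^p$ when $1<p<\infty$, and the Riesz transforms act boundedly on it. On a complete manifold with doubling measure, Auscher, McIntosh and Russ \cite{AMR} built Hardy spaces of forms on which the Riesz transform $d\Delta^{-1/2}$ is always bounded. Whether their space $H^p_d$ of exact $1$-forms is a closed subspace of $L^p$ depends on the geometry. On the connected sum of two copies of $\R^n$, $n\ge3$, the answer is negative for $p\ge n$, because $d\Delta^{-1/2}$ is then unbounded on $L^p$ \cite{CCH}. Under scaled Poincar\'e inequalities, Devyver \cite{Dev} showed that for $p>2$ the two questions are essentially equivalent.

Devyver and Russ \cite{DR} gave a positive answer, for $\frac{\nu}{\nu-1}<p<\nu$, on manifolds with quadratic curvature decay. Their proof takes as an input Carron's theorem \cite[Theorem A]{Car} that $d\Delta^{-1/2}$ is $L^p$-bounded for $1<p<\nu$. It then estimates a conical square function in three regimes, using heat kernel gradient bounds, a covering by remote balls, Poincar\'e inequalities and a Calder\'on--Zygmund decomposition of Sobolev functions.

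One can bypass this second part by combining Carron's theorem with \cite[Theorems 5.16 and 8.5]{AMR}. That leaves the difficulty inside Carron's theorem, whose proof also needs gradient bounds, a covering and local singular integral theory. The most recent approach is due to He \cite[Theorem A]{He}. He bounds $\|du\|_p$ by $\|\Delta^{1/2}u\|_p+\|u/\rho\|_p$ on any complete manifold, where $\rho$ is a curvature scale. His argument goes through an adapted covering, a local singular integral theorem, a reverse Riesz inequality and an estimate for the Hodge projector.

The proof below uses none of these results and involves no localization. It relies on the Gaussian bound for the scalar heat kernel and on three classical facts, all stated in the next subsection.

\subsection{The geometric context}\label{sec:context}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, points and times involved, and $a\simeq b$ if also $b\lesssim a$. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$, with measure $\mu$, and set $V(x,s):=\mu(B(x,s))$. Functions and forms are taken real, which is no restriction. The pointwise and $L^2$ inner products are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. The nonnegative Laplacians on functions and on $1$-forms are $\Delta$ and $\Delta_1$.

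Fix $o\in M$ and put $r(x):=d(o,x)$. The following hypotheses are in force throughout. For some $\eta\ge0$ and $\nu>2$, and for all $x\in M$,
\begin{gather}
\Ric_x\ge-\eta^2r(x)^{-2}g_x,\tag{QD}\label{QD}\\
V(o,r(x))\lesssim V(x,r(x)/2),\tag{VC}\label{VC}\\
(t/s)^{\nu}\,V(x,s)\lesssim V(x,t),\qquad 0<s<t.\tag{RD}\label{RD}
\end{gather}
We also assume (RCE): $M$ has finitely many ends, and there is $\theta\in(0,1)$ with the following property. Each $x$ with $r(x)\ge1$ is joined to the initial point of a geodesic ray lying outside $B(o,r(x))$, by a path of length at most $r(x)/\theta$ contained in $B(o,r(x)/\theta)\setminus B(o,\theta r(x))$.

Set $\rho:=1+r$, so that $\rho\ge1$ and $|d\rho|\le1$ a.e. Since the curvature is bounded near $o$, \eqref{QD} gives $\kappa\ge0$ such that
\begin{equation}\label{ric}
\Ric\ge-\kappa\rho^{-2}g.
\end{equation}
Conditions \eqref{VC} and (RCE) enter only through \cite[Theorem 2.4]{Car} and \cite{Gri}: together with \eqref{QD}, they imply doubling and a Gaussian upper bound for the kernel $p_t$ of $e^{-t\Delta}$,
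\begin{gather}
V(x,2s)\lesssim V(x,s),\tag{D}\label{D}\\
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}.\tag{UE}\label{UE}
\end{gather}
Let $\cM$ be the Hardy--Littlewood maximal operator, which is bounded on $L^p$ for $1<p\le\infty$. As usual, \eqref{D}, \eqref{UE} and H\"older's inequality give
\begin{equation}\label{heat}
|e^{-s^2\Delta}f(x)|\lesssim\min\big\{\cM f(x),\ V(x,s)^{-1/p}\|f\|_p\big\},\qquad 1<p<\infty.
\end{equation}

Since $M$ is complete, $C_0^\infty$ is a core for $\Delta$ and $\Delta_1$ \cite{Str}. The $L^2$ domain of $d$ on functions is $\Dom(d)=\Dom(\Delta^{1/2})$, and on it $\|du\|_2=\|\Delta^{1/2}u\|_2$ and $e^{-t\Delta_1}du=de^{-t\Delta}u$. Let $\Ran:=d(\Dom(d))$ and let $H^2_d$ be its $L^2$ closure. By \eqref{RD} the volume is infinite, so $\Delta$ is injective on $L^2$. Hence $\Delta^{1/2}u\mapsto du$ extends to a unitary map
\[
R=d\Delta^{-1/2}:L^2(M)\to H^2_d .
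\]
Here are the three classical facts.

\begin{enumerate}
\item[(a)] (Stein \cite[Chapter IV]{St}.) Put
\[
G_\alpha f:=\Big(\int_0^\infty|(t\Delta)^\alpha e^{-t\Delta}f|^2\,\frac{dt}t\Big)^{1/2}.
\]
Then $\|G_kf\|_p\lesssim\|f\|_p$ for integers $k\ge1$ and $1<p<\infty$. This holds for every symmetric Markov semigroup, and $e^{-t\Delta}1=1$ under \eqref{D}.
\item[(b)] (Coulhon--Duong \cite[Theorem 1.1]{CD99}.) Under \eqref{D} and \eqref{UE}, $\|Rf\|_p\lesssim\|f\|_p$ for $1<p\le2$ and $f\in L^2\cap L^p$.
\item[(c)] (Bochner's formula and semigroup domination \cite{HSU}, \cite[Chapter VII]{Gun}.) One has $\Delta_1=\nabla^*\nabla+\Ric$. If $U$ is a bounded continuous function with $\Ric+Ug\ge0$, then $|e^{-t(\Delta_1+U)}\omega|\le e^{-t\Delta}|\omega|$ for $\omega\in L^2(\forms)$.
\end{enumerate}

\subsection{Tent and Hardy spaces}

For a measurable family $F=(F_t)_{t>0}$ of functions on $M$, define
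\[
\cS F(x):=\Big(\int_0^\infty\!\!\int_{B(x,t)}|F_t(y)|^2\,\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2},\qquad \|F\|_{T^{p,2}}:=\|\cS F\|_p .
\]
Fix an integer $N\ge0$. For $\omega\in H^2_d$, set
\[
\cQ_t\omega:=td^*(t^2\Delta_1)^Ne^{-t^2\Delta_1}\omega,\qquad\|\omega\|_{H^p_d}:=\|\cQ\omega\|_{T^{p,2}} .
\]
Let $E^p_d$ consist of the $\omega\in H^2_d$ for which this norm is finite. The Hardy space $H^p_d(\forms)$ is the completion of $E^p_d$. In \cite{AMR,DR}, $N$ is taken large when $p>2$; the proof below works for every $N$.

One says that \emph{the completion of $E^p_d$ in $L^p$ exists} if some Banach space, continuously included in $L^p(\forms)$, contains $E^p_d$ as a dense subspace and induces its norm.

\subsection{Statement of the result}

\begin{theorem}[Devyver--Russ \cite{DR}]\label{main}
Let $(M,g)$ satisfy \eqref{QD}, \eqref{VC}, {\rm(RCE)} and \eqref{RD} with $\nu>2$, and let $\frac\nu{\nu-1}<p<\nu$. Then the completion of $E^p_d$ in $L^p(\forms)$ exists, and
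\[
H^p_d(\forms)=\overline{\Ran\cap L^p(\forms)}^{\,L^p}
\]
with equivalent norms.
\end{theorem}

\subsection{Strategy of the proof}\label{sec:strategy}

We deduce the theorem from two propositions. The first is a standard type of square function estimate for functions (compare \cite[Theorem 8.5]{AMR}), whose short proof we include. Put $\Psi_t:=(t^2\Delta)^{N+1/2}e^{-t^2\Delta}$.

\begin{proposition}\label{scalar}
For $1<p<\infty$ and $f\in L^2(M)$, one has $\|\Psi f\|_{T^{p,2}}\simeq\|f\|_p$. In particular, if one side is finite, so is the other.
\end{proposition}

The second is Carron's estimate, for which we give a new proof.

\begin{proposition}\label{key}
For $2<p<\nu$ and $f\in L^2\cap L^p$, one has $\|Rf\|_p\lesssim\|f\|_p$.
\end{proposition}

We shall need a simple approximation. For $f\in L^2$ and $\tau>0$, the spectral theorem shows that $u^\tau:=\Delta^{-1/2}(I-e^{-\tau\Delta})f$ lies in $\Dom(d)$, with
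\begin{equation}\label{approx}
\Delta^{1/2}u^\tau=f-e^{-\tau\Delta}f,\qquad Rf-du^\tau=Re^{-\tau\Delta}f.
\end{equation}
If $f\in L^p$ with $1<p<\infty$, then $e^{-\tau\Delta}f\to0$ in $L^p$ as $\tau\to\infty$, by \eqref{heat} and dominated convergence.

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{scalar} and \ref{key}]
Write $\omega\in H^2_d$ as $\omega=Rf$ with $f\in L^2$. Then $\cQ_t\omega=\Psi_tf$. Indeed, if $\omega=du$ with $u\in\Dom(d)$, both sides equal $t\Delta(t^2\Delta)^Ne^{-t^2\Delta}u$, and the general case follows by continuity in $L^2$. Proposition \ref{scalar} therefore gives
\begin{equation}\label{iso}
\|Rf\|_{H^p_d}\simeq\|f\|_p .
\end{equation}
Both $p$ and $p'$ lie in $(1,\nu)$, so $R$ is bounded on $L^p$ and on $L^{p'}$ by (b) and Proposition \ref{key}. Thus $\|\omega\|_p\lesssim\|f\|_p$. Conversely, for $h\in L^2\cap L^{p'}$,
\[
|(f,h)|=|(\omega,Rh)|\lesssim\|\omega\|_p\|h\|_{p'},
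\]
so $\|f\|_p\lesssim\|\omega\|_p$. Hence $E^p_d=H^2_d\cap L^p$, and $\|\omega\|_{H^p_d}\simeq\|\omega\|_p$ on this space.

It follows that the $L^p$ closure of $E^p_d$, with the norm $\|\cdot\|_{H^p_d}$ extended by continuity, is the completion of $E^p_d$ in $L^p$. Finally, $\Ran\cap L^p$ is contained in $E^p_d$ and is dense in it. Indeed, if $\omega=Rf\in E^p_d$, then \eqref{approx} gives $\|\omega-du^\tau\|_p\lesssim\|e^{-\tau\Delta}f\|_p\to0$.
\end{proof}

To prove Proposition \ref{key}, we pair $de^{-t\Delta}u$ with $e^{-tL}\omega$, where $L=\Delta_1+A\rho^{-2}$, and differentiate in $t$. For $A\ge\kappa$ the potential cancels the negative curvature, but it also creates an error term, which has to be integrated over all $t>0$. The key observation is that, for $A$ larger still, the square function of $L$ remains bounded after inserting the weight $(1+t/\rho^2)^2$. The reciprocal of this weight has integral $\rho^2$ in time, and this is exactly what reduces the error term to a Hardy inequality.

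Several ingredients are borrowed. Duality with a semigroup on forms goes back to Bakry \cite{Bak}; see also \cite{CD03}. The energy method for exponents below $2$ is Stein's \cite[Chapter II]{St}. Cometx \cite[Section 4]{Com} applied it to $\Delta_1$ plus a constant to reprove Bakry's theorem, and this is the argument closest to ours. Commutation errors caused by a variable potential are studied in \cite{Shi,MS}. Absorbing the derivatives of a weight into a potential is in the spirit of Agmon's estimates. The weak type argument in Lemma \ref{hardy} comes from \cite[Section 4.2]{Car}, and He \cite[Remark 1.4]{He} also removes a term $u/\rho$ by a fractional Hardy inequality. What we have not seen elsewhere is the weighted estimate of Lemma \ref{energy} and its use in place of localization.

Section \ref{sec:prelim} contains the estimates for functions, including Proposition \ref{scalar}. Section \ref{sec:key} proves Proposition \ref{key}.

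\section{Preliminary estimates}\label{sec:prelim}

\subsection{Square functions}

Fact (a) extends to half-integer orders. Indeed,
\[
(t\Delta)^{k-1/2}e^{-t\Delta}=\frac1{\sqrt\pi}\int_0^\infty\big((1+s)t\Delta\big)^ke^{-(1+s)t\Delta}\,\frac{ds}{(1+s)^k\sqrt s},
\]
so Minkowski's inequality gives $G_{k-1/2}f\lesssim G_kf$ pointwise. Therefore
\begin{equation}\label{half}
\|G_{k-1/2}f\|_p\lesssim\|f\|_p,\qquad k=1,2,\dots,\quad1<p<\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{scalar}]
We compare conical and vertical square functions, in the spirit of \cite{AHM}. Let $K_t$ be the operator with symmetric kernel
\[
K_t(x,z):=\big(V(x,t)V(z,t)\big)^{-1/2}e^{-d(x,z)^2/2ct^2}.
\]
By \eqref{D} and \eqref{UE}, $|K_th|\lesssim\cM h$, and $p_{t^2/2}(y,z)\lesssim K_t(x,z)$ whenever $d(x,y)<t$. Write $\Psi_tf=e^{-t^2\Delta/2}F_t$, where $F_t:=(t^2\Delta)^{N+1/2}e^{-t^2\Delta/2}f$. Then
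\[
\cS(\Psi f)\lesssim\Big(\int_0^\infty(K_t|F_t|)^2\,\frac{dt}t\Big)^{1/2},\qquad\Big(\int_0^\infty|F_t|^2\,\frac{dt}t\Big)^{1/2}\simeq G_{N+1/2}f .
\]
In view of \eqref{half}, the bound $\|\Psi f\|_{T^{p,2}}\lesssim\|f\|_p$ follows once we know that $(\phi_t)\mapsto(K_t\phi_t)$ is bounded on $L^p(M;L^2(dt/t))$. This is a familiar argument of Stein. If $p\ge2$, use $(K_t\phi_t)^2\lesssim K_t(\phi_t^2)$ and test against $0\le h\in L^{(p/2)'}$:
\[
\int_M\int_0^\infty(K_t\phi_t)^2\,\frac{dt}t\,h\,d\mu\lesssim\int_M\int_0^\infty\phi_t^2\,\frac{dt}t\,\cM h\,d\mu .
\]
H\"older's inequality and the maximal theorem conclude. The case $p<2$ follows by duality, since $K_t$ is symmetric.

For the converse, let $h\in L^2\cap L^{p'}$. Use the spectral theorem, then Fubini's theorem, \eqref{D} and the Cauchy--Schwarz inequality:
\[
|(f,h)|\simeq\Big|\int_0^\infty(\Psi_tf,\Psi_th)\frac{dt}t\Big|\lesssim\int_M\cS(\Psi f)\,\cS(\Psi h)\,d\mu\lesssim\|\Psi f\|_{T^{p,2}}\|h\|_{p'} .
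\]
The last step is the bound just proved, applied with exponent $p'$.
\end{proof}

\subsection{A Hardy inequality}

Define the sublinear operator
\[
\cH f(x):=\frac1{\rho(x)}\int_0^\infty\sup_{\sigma\ge s}|e^{-\sigma^2\Delta}f(x)|\,ds .
\]
If $u\in\Dom(d)$ and $f=\Delta^{1/2}u$, then $e^{-t\Delta}u=\frac2{\sqrt\pi}\int_0^\infty e^{-(t+s^2)\Delta}f\,ds$, as an improper integral in $L^2$. Hence
\begin{equation}\label{ubound}
|e^{-t\Delta}u|\lesssim\rho\,\cH f,\qquad t>0.
\end{equation}

\begin{lemma}\label{hardy}
The operator $\cH$ is bounded on $L^p$ for $1<p<\nu$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{heat} is nonincreasing in $s$, so it bounds the integrand defining $\cH f$. We use its first entry for $s<\rho(x)$ and its second for $s\ge\rho(x)$. In the latter case $B(o,s)\subset B(x,2s)$, so
\[
V(x,s)\gtrsim V(o,s)\gtrsim(s/\rho(x))^\nu\,V(o,\rho(x))
\]
by \eqref{D} and \eqref{RD}. Since $\nu/p>1$, integration gives
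\[
\cH f(x)\lesssim\cM f(x)+V(o,\rho(x))^{-1/p}\|f\|_p .
\]
The set $\{x:V(o,\rho(x))\le\lambda\}$ has measure at most $\lambda$: each of its points $x$ lies in $B(o,\rho(x))$, and these balls are nested and have measure at most $\lambda$. So $\cH$ is of weak type $(p,p)$ for every $p\in(1,\nu)$, and Marcinkiewicz interpolation finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Let $2<p<\nu$ and $q:=p'\in(1,2)$. Set
\[
A:=\kappa+3+\frac8{q-1},\qquad L:=\Delta_1+A\rho^{-2},\qquad m(x,t):=\Big(1+\frac t{\rho(x)^2}\Big)^2 .
\]
The potential is bounded, so $L$ is self-adjoint on $\Dom(\Delta_1)$ and $C_0^\infty(\forms)$ is a core for it. By \eqref{ric} and (c), $\|\nabla w\|_2^2\le(Lw,w)$ for $w\in\Dom(L)$. For each $t$, the weight $m$ is bounded and Lipschitz on $M$, and
\begin{equation}\label{weight}
\partial_tm\le2\rho^{-2}m,\qquad|dm|\le4\rho^{-1}m,\qquad\int_0^\infty\frac{dt}m=\rho^2 .
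\end{equation}

\subsection{The weighted energy estimate}

\begin{lemma}\label{energy}
For $\omega\in C_0^\infty(\forms)$, let $w_t:=e^{-tL}\omega$ and
\[
\cW\omega:=\Big(\int_0^\infty m\,\big(|\nabla w_t|^2+\rho^{-2}|w_t|^2\big)\,dt\Big)^{1/2}.
\]
Then $\|\cW\omega\|_q\lesssim\|\omega\|_q$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For a covector $\xi$, put
\[
a(\xi):=(|\xi|^2+\varepsilon)^{q/2-1},\qquad\Phi(\xi):=(|\xi|^2+\varepsilon)^{q/2}-\varepsilon^{q/2}.
\]
The gradient $q\,a(\xi)\xi$ of $\Phi$ is a Lipschitz function of $\xi$. Since $q<2$, we have $0\le\Phi(\xi)\le|\xi|^q$ and $\Phi(\xi)\le a(\xi)|\xi|^2$.

We claim that, for fixed $t$ and $w\in\Dom(L)$, writing $a=a(w)$,
\begin{equation}\label{coercive}
(Lw,maw)\ge\int_Mma\Big(\frac{q-1}2|\nabla w|^2+3\rho^{-2}|w|^2\Big)d\mu .
\end{equation}
Suppose first that $w\in C_0^\infty$. From $|da|\,|w|\le(2-q)a|\nabla w|$ and \eqref{weight},
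\begin{align*}
\langle\nabla w,\nabla(maw)\rangle&\ge ma\big((q-1)|\nabla w|^2-4\rho^{-1}|w||\nabla w|\big)\\
&\ge ma\Big(\frac{q-1}2|\nabla w|^2-\frac8{q-1}\rho^{-2}|w|^2\Big).
\end{align*}
By Bochner's formula and \eqref{ric}, the zero order part of $L$ adds at least $(A-\kappa)ma\rho^{-2}|w|^2$ to the integrand. This gives \eqref{coercive} by the choice of $A$. For general $w$, take $w_j\in C_0^\infty$ converging to $w$ in the graph norm of $L$. Then $a(w_j)w_j\to a(w)w$ and $\nabla w_j\to\nabla w$ in $L^2$. The left-hand side of \eqref{coercive} converges, and Fatou's lemma applies to the right-hand side along a subsequence.

Now let $E(t):=\int_Mm\,\Phi(w_t)\,d\mu$. This function is $C^1$ on $[0,\infty)$, because $t\mapsto w_t$ is $C^1$ in $L^2$ and $\Phi$ has a Lipschitz gradient. With $a=a(w_t)$, \eqref{weight} and \eqref{coercive} give
\begin{align*}
-E'(t)&=q\,(Lw_t,maw_t)-\int_M\partial_tm\,\Phi(w_t)\,d\mu\\
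&\ge\int_Mma\Big(\frac{q(q-1)}2|\nabla w_t|^2+(3q-2)\rho^{-2}|w_t|^2\Big)d\mu .
\end{align*}
Since $E\ge0$ and $E(0)\le\|\omega\|_q^q$, we obtain, uniformly in $\varepsilon$,
\[
\int_0^\infty\!\!\int_Mm\,a(w_t)\big(|\nabla w_t|^2+\rho^{-2}|w_t|^2\big)\,d\mu\,dt\lesssim\|\omega\|_q^q .
\]

We may assume $\omega\ne0$. By (c) and \eqref{heat}, $|w_t|\le\omega^*:=C\cM|\omega|$, and $\omega^*>0$ everywhere. So $a(w_t)\ge((\omega^*)^2+\varepsilon)^{q/2-1}$, and letting $\varepsilon\to0$ yields
\[
\int_M(\omega^*)^{q-2}(\cW\omega)^2\,d\mu\lesssim\|\omega\|_q^q .
\]
By H\"older's inequality and the maximal theorem,
\[
\|\cW\omega\|_q^q\le\Big(\int_M(\omega^*)^{q-2}(\cW\omega)^2d\mu\Big)^{q/2}\Big(\int_M(\omega^*)^qd\mu\Big)^{1-q/2}\lesssim\|\omega\|_q^q .\qedhere
\]
\end{proof}

\subsection{The duality argument}

Let $u\in\Dom(d)$ be such that $f:=\Delta^{1/2}u\in L^p$, and let $\omega\in C_0^\infty(\forms)$. Put
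\[
u_t:=e^{-t\Delta}u,\qquad w_t:=e^{-tL}\omega,\qquad I(t):=(du_t,w_t).
\]
The function $I$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Moreover $I(0)=(du,\omega)$, and $|I(t)|\lesssim t^{-1/2}\|u\|_2\|\omega\|_2\to0$ as $t\to\infty$. Since $\Delta_1du_t=d\Delta u_t$,
\begin{align*}
-I'(t)&=(d\Delta u_t,w_t)+(du_t,\Delta_1w_t)+A(du_t,\rho^{-2}w_t)\\
&=2(\Delta u_t,d^*w_t)+A\big(u_t,\ \rho^{-2}d^*w_t+2\rho^{-3}\langle d\rho,w_t\rangle\big).
\end{align*}
The integrations by parts are valid because $w_t\in\Dom(\Delta_1)\subset\Dom(d^*)$ and $\rho^{-2}$ is bounded and Lipschitz. Using $|d^*w_t|\le\sqrt n\,|\nabla w_t|$ and \eqref{ubound}, we get
\[
|(du,\omega)|\lesssim\int_M\int_0^\infty\big(|\Delta u_t|+\rho^{-1}\cH f\big)\big(|\nabla w_t|+\rho^{-1}|w_t|\big)\,dt\,d\mu .
\]
Apply the Cauchy--Schwarz inequality in $t$, giving the weight $m^{-1}$ to the first factor and $m$ to the second. Since $m\ge1$ and $\int_0^\infty m^{-1}dt=\rho^2$,
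\[
\int_0^\infty|\Delta u_t|^2\,\frac{dt}m\le(G_{1/2}f)^2,\qquad\int_0^\infty(\rho^{-1}\cH f)^2\,\frac{dt}m=(\cH f)^2 .
\]
Therefore, by \eqref{half}, Lemma \ref{hardy} and Lemma \ref{energy},
\[
|(du,\omega)|\lesssim\int_M\big(G_{1/2}f+\cH f\big)\,\cW\omega\,d\mu\lesssim\|f\|_p\|\omega\|_q .
\]
Taking the supremum over $\omega$ shows that $\|du\|_p\lesssim\|\Delta^{1/2}u\|_p$.

Finally, for any $f\in L^2\cap L^p$, apply this to the functions $u^\tau$ of \eqref{approx}. We get $\|du^\tau\|_p\lesssim\|f\|_p$ uniformly in $\tau$, while $du^\tau\to Rf$ in $L^2$. By Fatou's lemma, $\|Rf\|_p\lesssim\|f\|_p$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AHM}
P.~Auscher, S.~Hofmann, and J.~M. Martell.
Vertical versus conical square functions.
{\em Trans. Amer. Math. Soc.}, 364:5469--5489, 2012.

\bibitem{AMR}
P.~Auscher, A.~McIntosh, and E.~Russ.
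Hardy spaces of differential forms on Riemannian manifolds.
{\em J. Geom. Anal.}, 18:192--248, 2008.

\bibitem{Bak}
D.~Bakry.
\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee.
{\em S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math.}, 1247:137--172, 1987.

\bibitem{Car}
G.~Carron.
Riesz transform on manifolds with quadratic curvature decay.
{\em Rev. Mat. Iberoam.}, 33:749--788, 2017.

\bibitem{CCH}
G.~Carron, T.~Coulhon, and A.~Hassell.
Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends.
{\em Duke Math. J.}, 133:59--94, 2006.

\bibitem{Com}
T.~Cometx.
Littlewood--Paley--Stein functions for Hodge--de Rham and Schr\"odinger operators.
arXiv:1912.08471, 2019.

\bibitem{CD99}
T.~Coulhon and X.~T. Duong.
Riesz transforms for $1\le p\le2$.
{\em Trans. Amer. Math. Soc.}, 351:1151--1169, 1999.

\bibitem{CD03}
T.~Coulhon and X.~T. Duong.
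Riesz transform and related inequalities on noncompact Riemannian manifolds.
{\em Comm. Pure Appl. Math.}, 56:1728--1751, 2003.

\bibitem{Dev}
B.~Devyver.
Hardy spaces and heat kernel regularity.
{\em Potential Anal.}, 48:1--33, 2018.

\bibitem{DR}
B.~Devyver and E.~Russ.
Hardy spaces on Riemannian manifolds with quadratic curvature decay.
arXiv:1910.09344, 2019.

\bibitem{Gri}
A.~Grigor'yan.
Heat kernel upper bounds on a complete non-compact manifold.
{\em Rev. Mat. Iberoam.}, 10:395--452, 1994.

\bibitem{Gun}
B.~G\"uneysu.
{\em Covariant Schr\"odinger semigroups on Riemannian manifolds}.
Birkh\"auser, 2017.

\bibitem{He}
D.~He.
Riesz transform on complete Riemannian manifolds via harmonic annihilation.
arXiv:2612.03371, 2026.

\bibitem{HSU}
H.~Hess, R.~Schrader, and D.~A. Uhlenbrock.
Domination of semigroups and generalization of Kato's inequality.
{\em Duke Math. J.}, 44:893--904, 1977.

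\bibitem{MS}
T.~Miyokawa and I.~Shigekawa.
On equivalence of $L^p$-norms related to Schr\"odinger type operators on Riemannian manifolds.
{\em Probab. Theory Related Fields}, 135:487--519, 2006.

\bibitem{Shi}
I.~Shigekawa.
Defective intertwining property and generator domain.
{\em J. Funct. Anal.}, 239:357--374, 2006.

\bibitem{St}
E.~M. Stein.
{\em Topics in harmonic analysis related to the Littlewood--Paley theory}.
Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Str}
R.~S. Strichartz.
Analysis of the Laplacian on the complete Riemannian manifold.
{\em J. Funct. Anal.}, 52:48--79, 1983.

\end{thebibliography}

\end{document}
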